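\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The convexity number of planar sets is doubly exponential\\ in the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $X\subseteq\R^d$, let $\gamma(X)$ be the least number of convex sets whose union is $X$. Let $\chi(X)$ be the least number of colors in a coloring of $X$ such that every segment with equally colored endpoints lies in $X$. Cibulka, Korbel\'a\v{r}, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr proved that in the plane $\gamma(X)$ is at most triply exponential in $\chi(X)$.

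We show that the optimal bound is $2^{2^{\Theta(\chi(X))}}$. For the lower bound we find a convex body with $n$ one-point holes that can be colored with $O(\log\log n)$ colors but is not a union of fewer than $n/2$ convex sets.

We also show that in $\R^4$ there is no bound on $\gamma(X)$ even when $\chi(X)=2$. This answers a question of the same authors.
\end{abstract}

\section{Introduction}

Let $X$ be a subset of $\R^d$. Its \emph{convexity number} $\gamma(X)$ is the least number of convex sets whose union is $X$. Points $x,y\in X$ \emph{see each other} if $X$ contains the segment $\overline{xy}$. The pairs that do not see each other are the edges of the \emph{invisibility graph} on the vertex set $X$. We write $\omega(X)$ and $\chi(X)$ for the clique number and the chromatic number of this graph. Convex subsets of $X$ are independent sets, so $\omega(X)\le\chi(X)\le\gamma(X)$. We study how large the gap in the second inequality can be.

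For closed planar sets the three parameters are polynomially related. After the work of Valentine~\cite{Val}, Breen and Kay~\cite{BK}, and Perles and Shelah~\cite{PS}, Matou\v{s}ek and Valtr~\cite{MV} obtained $\gamma(X)\le 18\omega(X)^3$ for such sets. For sets that are not closed, single missing points cause a difficulty. A point $q$ is a \emph{one-point hole} of $X$ if $\{q\}$ is a path-component of the complement of $X$. The number of such points is denoted by $\lambda(X)$. A disc with $n$ suitably placed one-point holes has clique number $3$ and convexity number at least $n/2$~\cite{MV}. Matou\v{s}ek and Valtr showed that in the plane these holes are the only obstacle.

\begin{theorem}[{\cite[Theorem 1.1 (ii)]{MV}}]\label{thm:MV}
If $X\subseteq\R^2$ and both $\omega=\omega(X)$ and $\lambda=\lambda(X)$ are finite, then $\gamma(X)\le O(\omega^4+\lambda\omega^2)$.
\end{theorem}

They conjectured that
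\[
f(k):=\sup\{\gamma(X): X\subseteq\R^2,\ \chi(X)\le k\}
\]
is finite for every $k$. Lawrence and Morris~\cite{LM} settled the case of complements of finite sets, for which they proved $\lambda(X)\le 2^{2^{O(\chi(X))}}$. Cibulka, Korbel\'a\v{r}, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite[Theorem 2]{C+} proved the whole conjecture, with the bound
\[
f(k)\le O\bigl(2^{2^{2^k+2}}\cdot k^3\bigr).
\]
More recently, Keller and Perles bounded the number of isolated points in the complement of a union of convex sets~\cite{KP1} and studied the convexity number of the plane with $n$ points removed~\cite{KP2}. These results compare $\lambda$ with $\gamma$. We are not aware of an improvement of the triply exponential upper bound on $f$, or of a superpolynomial lower bound.

We remove one exponential from the upper bound and show that the other two are necessary.

\begin{theorem}\label{thm:upper}
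If $X\subseteq\R^2$ and $\chi=\chi(X)$ is finite, then
\[
\gamma(X)\le O\bigl(2^{(\chi+2)2^{\chi+1}}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $m$ be a positive integer and let $n=2^{2^m}$. There is a set $X\subset\R^2$, obtained from a convex body by removing $n$ interior points in convex position, such that
\[
\chi(X)\le 26m+3\qquad\text{and}\qquad\gamma(X)\ge n/2.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
We have $f(k)=2^{2^{\Theta(k)}}$. More precisely, as $k\to\infty$,
\[
k/26-O(1)\le\log\log f(k)\le k+\log k+O(1).
\]
\end{corollary}

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. By~\cite[Lemma 6]{C+}, a planar set with $n$ one-point holes in convex position has chromatic number at least $\log\log n$. Theorem~\ref{thm:lower} shows that this estimate is tight up to a constant factor.

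Cibulka et al.\ also showed that $\gamma$ is not bounded in terms of $\chi$ in dimensions $5$ and higher. Their examples are \emph{star-shaped}, that is, some point of the set sees all the others. They have chromatic number $2$, and their closed variants have chromatic number at most $6$ in $\R^5$ and at most $4$ in $\R^6$. Dimensions $3$ and $4$ were left open~\cite[Problem 1]{C+}. We settle dimension $4$ in Section~\ref{sec:dim4}.

\begin{theorem}\label{thm:dim4}
Let $g$ be a positive integer.
\begin{enumerate}[{\rm 1)}]
\item There is a star-shaped set $X\subset\R^4$ with $\chi(X)=2$ and $\gamma(X)>g$.
\item There is a closed star-shaped set $X_c\subset\R^4$ with $\chi(X_c)\le4$ and $\gamma(X_c)>g$.
\end{enumerate}
\end{theorem}

We write $\log$ for the logarithm to base $2$ and $|x|$ for the Euclidean norm. For $\alpha$ in $\R$ or $\R/\Z$, the distance from $\alpha$ to the nearest integer is denoted by $\|\alpha\|$. A coloring of $X$ is \emph{proper} if it is a proper coloring of the invisibility graph.

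\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

By Theorem~\ref{thm:MV}, it suffices to bound the number of one-point holes. As in~\cite{C+}, we use lines that pass through one hole and narrowly miss another. The proof in~\cite{C+} first selects holes in convex position by the Erd\H{o}s--Szekeres theorem, which costs one exponential. We avoid this step by letting the lines pass on both sides of each hole.

The first part of the following statement is~\cite[Observation 5]{C+}.

\begin{observation}\label{obs:ray}
Let $X\subseteq\R^2$ have finite clique number. Every ray starting at a one-point hole has an initial open segment contained in $X$. Every line contains fewer than $\omega(X)$ one-point holes.
\end{observation}

\begin{proof}
Let $L$ be a line. Points in different components of $X\cap L$ do not see each other, so $X\cap L$ consists of at most $\omega(X)$ intervals. Hence a sufficiently short open segment of $L$ ending at a one-point hole is either contained in $X$ or disjoint from $X$. The second case contradicts the definition of a one-point hole. In particular, each one-point hole on $L$ is the common endpoint of two consecutive intervals.
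\end{proof}

\begin{lemma}\label{lem:holes}
If $X\subseteq\R^2$ and $\chi=\chi(X)$ is finite, then
\[
\lambda(X)\le\chi\, 2^{\chi}\cdot 2^{(\chi+1)2^{\chi+1}}.
\]
\end{lemma}

\begin{proof}
Fix a proper coloring of $X$ with $\chi$ colors and any finite collection $q_1,\dots,q_n$ of one-point holes. After a rotation and renumbering, their first coordinates satisfy $x_1<\dots<x_n$. For $i<j$, let $\mu_{ij}$ be the slope of the line $q_iq_j$. Let $\eta>0$ be smaller than every positive difference of two of these slopes.

We will choose $\varepsilon_1,\dots,\varepsilon_n\in(0,\eta)$. For $i<j$, let $l^+_{ij}$ and $l^-_{ij}$ be the lines through $q_i$ with slopes $\mu_{ij}+\varepsilon_i$ and $\mu_{ij}-\varepsilon_i$, respectively. Let $C^\pm_{ij}$ be the set of colors that occur on $X\cap l^\pm_{ij}$ to the left of $q_i$. Since $q_i\notin X$, none of these colors occurs on the same line to the right of $q_i$.

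Suppose that $i<j<k$ and $\mu_{jk}<\mu_{ij}$. The lines $l^+_{ij}$ and $l^+_{jk}$ meet in a point $z$ with first coordinate
\[
x_j-\frac{\varepsilon_i\,(x_j-x_i)}{\varepsilon_i+(\mu_{ij}-\mu_{jk}-\varepsilon_j)},
\]
which lies strictly between $x_i$ and $x_j$. If $\varepsilon_j$ is fixed and $\varepsilon_i\to0$, then $z$ approaches $q_j$ along a fixed ray. By Observation~\ref{obs:ray}, $z\in X$ for all sufficiently small $\varepsilon_i$. The color of $z$ then belongs to $C^+_{jk}$ and not to $C^+_{ij}$. If $\mu_{jk}>\mu_{ij}$, the same argument applies to $l^-_{ij}$ and $l^-_{jk}$ after a reflection in a horizontal line. Thus, choosing $\varepsilon_n,\varepsilon_{n-1},\dots,\varepsilon_1$ in this order and each small enough, we ensure that for all $i<j<k$,
\begin{equation}\label{eq:slopes}
C^+_{jk}=C^+_{ij}\ \Longrightarrow\ \mu_{jk}\ge\mu_{ij}
\qquad\text{and}\qquad
C^-_{jk}=C^-_{ij}\ \Longrightarrow\ \mu_{jk}\le\mu_{ij}.
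\end{equation}

For an index $i$ and a set $C$ of colors, put
\[
a_i(C):=\min\{\mu_{ij}:j>i,\ C^+_{ij}=C\},\qquad
b_i(C):=\max\{\mu_{ij}:j>i,\ C^-_{ij}=C\},
\]
where $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. This assigns to $q_i$ a vector with $2^{\chi+1}$ entries. Replace each entry by the number of entries strictly smaller than it, and call the resulting vector the \emph{type} of $q_i$. The type determines how any two of the original entries compare. There are at most $2^{(\chi+1)2^{\chi+1}}$ types.

Let $q_i$ be the leftmost hole of some type and let $q_j$ be another hole of this type. Write $C=C^+_{ij}$ and $D=C^-_{ij}$. The definitions and~\eqref{eq:slopes} give
\[
a_i(C)\le\mu_{ij}\le b_i(D)\qquad\text{and}\qquad b_j(D)\le\mu_{ij}\le a_j(C).
\]
Since the types agree, $b_j(D)\le a_j(C)$ implies $b_i(D)\le a_i(C)$. Therefore $\mu_{ij}=a_i(C)$. So all the holes of this type lie on at most $2^\chi$ lines through $q_i$. By Observation~\ref{obs:ray}, there are at most $\chi2^\chi$ of them.
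\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Combine Theorem~\ref{thm:MV} with Lemma~\ref{lem:holes}, and use $\omega(X)\le\chi$ and $\chi^32^\chi\le2^{2^{\chi+1}}$.
\end{proof}

\section{Construction in the plane}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The set $X$ is a thin neighborhood of a generic convex polygon, with the vertices of the polygon removed. The only points that are hard to color lie near one hole $p_i$ and are hidden by it from some points near another hole $p_j$.

We label such a point by an $m$-bit word depending on $i$ and $j$, so that the relevant adjacent points get different words. The standard way to save a logarithm is to record only one position where two words differ, together with the bit in that position. This is used for shift graphs (see~\cite{HN}) and by Cole and Vishkin~\cite{CV}. It does not apply directly here, because a point has neighbors with many different words and no single position serves them all. We therefore encode the right position in the area of the triangle formed by the three holes involved. Each point selects a position from its own location. If the selection is right for a given neighbor, the bit distinguishes the two points. If it is wrong, their distances from the nearest holes do.

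\subsection{The construction}

Let $n=2^{2^m}$. For $i=0,1,\dots,n-1$, choose a point $p_i$ close to $(i,i^2)$ so that the $2n$ coordinates are algebraically independent over $\mathbb Q$. We take the points so close to the parabola that they are ordered from left to right and $p_j$ lies strictly below $\overline{p_ip_k}$ whenever $i<j<k$. In particular, they are the vertices of a convex polygon $P$. For a triple $T=\{i,j,k\}$ of distinct indices, let $A(T)$ be twice the area of the triangle $p_ip_jp_k$.

\begin{lemma}\label{lem:indep}
The $\binom n3$ numbers $\log A(T)$ are linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
Otherwise there are integers $e_T$, not all zero, such that
\[
\prod_{e_T>0}A(T)^{2e_T}=\prod_{e_T<0}A(T)^{-2e_T}.
\]
Both sides are integer polynomials in the coordinates of the points. By algebraic independence, the equality holds for all $n$-tuples of points in the plane. Take a triple $T_0$ with $e_{T_0}\ne0$ and an $n$-tuple in which $T_0$ is the only collinear triple. Then exactly one side is zero, a contradiction.
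\end{proof}

Write the indices $0,1,\dots,n-1$ with $2^m$ binary digits, and name the $2^m$ digit positions by the words in $\{0,1\}^m$. For $i\neq j$, let
\[
w(i,j)=(w_1(i,j),\dots,w_m(i,j))
\]
be the name of the most significant position in which $i$ and $j$ differ. Note that $w(i,j)=w(j,i)$. If $i<j<k$, then $j$ has digit $1$ in position $w(i,j)$ and digit $0$ in position $w(j,k)$, so these two words are different. For the triple $T=\{i,j,k\}$, we fix $d=d(T)\in\{1,\dots,m\}$ such that
\begin{equation}\label{eq:bit}
w_d(i,j)\ne w_d(j,k).
\end{equation}
For $v=0,1,\dots,m$, define $\theta_v(T)\in\R/\Z$ by
\[
\theta_v(T):=\begin{cases}0&\text{if }v<d(T),\\ 1/2&\text{if }v\ge d(T).\end{cases}
\]

Kronecker's theorem~\cite[Theorem 444]{HW} states that if real numbers $\alpha_1,\dots,\alpha_N$ are linearly independent over $\mathbb Q$, then the points $(\xi\alpha_1,\dots,\xi\alpha_N)$, $\xi\in\R$, are dense in $(\R/\Z)^N$. By Lemma~\ref{lem:indep}, we can thus fix real numbers $\xi_1,\dots,\xi_{m-1}$ such that
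\begin{equation}\label{eq:kron}
\|\xi_v\log A(T)-\theta_v(T)\|<\frac1{200}\qquad\text{for all $T$ and all $1\le v\le m-1$.}
\end{equation}

Let $B_i$ be the open disc with center $p_i$ and radius $\delta$. We take $\delta>0$ so small that the discs are disjoint and no line meets three of them. For $j\ne i$, we call $x\in B_i\setminus\{p_i\}$ an \emph{$(i,j)$-point} if the ray from $x$ through $p_i$ meets $B_j$. The pair $(i,j)$ is determined by $x$. For an $(i,j)$-point $x$, put
\[
s(x):=\frac{|x-p_i|}{|p_j-p_i|}\qquad\text{and}\qquad t(x):=|p_j-p_i|\cdot\dist(p_j,\text{line }xp_i).
\]

\begin{lemma}\label{lem:area}
For every $\eta>0$, the following holds when $\delta$ is sufficiently small. Let $T=\{i,j,k\}$ be a triple of distinct indices, let $x$ be an $(i,j)$-point, and let $y$ be a $(j,k)$-point with $p_i\in\overline{xy}$. Then $t(x)>0$ and
\[
|\log t(x)-\log s(y)-\log A(T)|<\eta.
\]
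\end{lemma}

\begin{proof}
Let $\alpha$ be the angle between the lines $p_iy$ and $p_jy$, and let $\beta$ be the angle between the lines $p_ip_j$ and $p_jp_k$. The lines $xp_i$ and $p_iy$ coincide, and their distance from $p_j$ is $|y-p_j|\sin\alpha$. Hence
\[
t(x)=s(y)\,|p_j-p_i|\,|p_k-p_j|\sin\alpha=s(y)\,A(T)\,\frac{\sin\alpha}{\sin\beta}.
\]
The line $p_iy$ contains $p_i$ and meets $B_j$, and the line $p_jy$ contains $p_j$ and meets $B_k$. So $\sin\alpha$ tends to $\sin\beta>0$ as $\delta\to0$, uniformly in $x$ and $y$. There are only finitely many choices of $i,j,k$, and the lemma follows.
\end{proof}

Fix $\eta>0$ with $\eta|\xi_v|<1/200$ for all $v$, and then fix $\delta$ for which Lemma~\ref{lem:area} holds. For each $i$, choose an open half-plane $H_i$ that contains $P\setminus\{p_i\}$ and has $p_i$ on its boundary. The open set $B_i\cup H_i$ contains the compact set $P$. Thus, for a small $\varepsilon>0$, the closed $\varepsilon$-neighborhood $K$ of $P$ satisfies
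\begin{equation}\label{eq:K}
K\subset B_i\cup H_i\qquad\text{for all }i.
\end{equation}
We define
\[
X:=K\setminus\{p_0,p_1,\dots,p_{n-1}\}.
\]

\subsection{Covering with convex sets}

The following estimate is known; see~\cite{MV} for regular polygons and~\cite{KP2} for the exact value. We include a short proof.

\begin{lemma}\label{lem:cover}
We have $\gamma(X)\ge n/2$.
\end{lemma}

\begin{proof}
Consider a finite cover of $X$ by convex subsets. To each $p_j$ assign a member of the cover that contains points vertically below $p_j$ and arbitrarily close to it. Suppose that the same set $C$ is assigned to $p_i$, $p_j$ and $p_k$, where $i<j<k$. Take $z\in C$ vertically below $p_j$. Then $p_j$ is an interior point of the triangle $p_izp_k$. This remains true when $p_i$ and $p_k$ are replaced by sufficiently close points of $C$. Hence $p_j\in C$, which is impossible. So each set is assigned to at most two holes.
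\end{proof}

\subsection{Coloring}

For an $(i,j)$-point $x$ and $1\le v\le m-1$, define two elements of $\R/\Z$ by
\[
\sigma_v(x):=\xi_v\log s(x)\qquad\text{and}\qquad\tau_v(x):=\xi_v\log t(x).
\]
If $t(x)=0$, we put $\tau_v(x):=0$ for these $v$ instead. In all cases, we further put
\[
\sigma_0(x):=0,\qquad\tau_0(x):=0,\qquad\sigma_m(x):=0,\qquad\tau_m(x):=1/2.
\]
Whenever $x$, $y$ and $T$ are as in Lemma~\ref{lem:area}, we have
\begin{equation}\label{eq:phase}
\|\tau_v(x)-\sigma_v(y)-\theta_v(T)\|<\frac1{100}\qquad\text{for all }0\le v\le m.
\end{equation}
For $1\le v\le m-1$, this follows from the lemma, the choice of $\eta$ and~\eqref{eq:kron}. For $v=0$ and $v=m$ the left side is zero, since $\theta_0(T)=0$ and $\theta_m(T)=1/2$.

We now color $X$. The points outside all the discs get color $1$. A point of $X\cap B_i$ that is not an $(i,j)$-point for any $j$ gets color $2$ if it is lexicographically smaller than $p_i$, and color $3$ otherwise.

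It remains to color an $(i,j)$-point $x\in X$. Write $\Delta_u(x):=\tau_u(x)-\sigma_u(x)$, and let $v$ be the smallest index with $\|\Delta_v(x)\|>1/9$. Since $\Delta_0(x)=0$ and $\Delta_m(x)=1/2$, this index exists and $1\le v\le m$. Fix a partition of $\R/\Z$ into five arcs of length $1/5$, called \emph{fifths}, and a partition into four arcs of length $1/4$, called \emph{quarters}. The color of $x$ records the sign of $j-i$, the index $v$, which of the following two cases occurs, and the data listed in that case.
\begin{enumerate}[(a)]
\item If $\|\Delta_v(x)\|<7/18$, we record the fifth containing $2\sigma_v(x)$.
\item If $\|\Delta_v(x)\|\ge7/18$, we record the bit $w_v(i,j)$ and the quarter containing $\sigma_v(x)-\sigma_{v-1}(x)$.
\end{enumerate}
The total number of colors is at most $3+2m(5+2\cdot4)=26m+3$.

\begin{lemma}\label{lem:proper}
This coloring of $X$ is proper.
\end{lemma}

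\begin{proof}
Suppose that $x,y\in X$ have the same color and do not see each other. Since $K$ is convex, $\overline{xy}$ contains some $p_i$. The points $x$ and $y$ cannot both lie in $H_i$, so by~\eqref{eq:K} we may assume that $x\in B_i$. The common color is then not $1$, and so $y\in B_j$ for some $j$.

Suppose that $j=i$. The point $p_i$ is lexicographically between $x$ and $y$, so the common color is neither $2$ nor $3$. Hence each of the two rays into which $p_i$ divides the line $xy$ meets a disc other than $B_i$. These two discs are distinct, since they are convex and avoid $p_i$. The line then meets three discs, which is impossible.

Thus $j\ne i$, and $x$ is an $(i,j)$-point. Since $y$ has the same color, it is a $(j,k)$-point for some $k$ such that $k-j$ and $j-i$ have the same sign. So $T=\{i,j,k\}$ is a triple of distinct indices with middle element $j$, and both~\eqref{eq:bit} and~\eqref{eq:phase} apply. Let $v$ be the index recorded in the common color.

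In case (a) we have $1/9<\|\Delta_v(x)\|<7/18$, and so $\|2\Delta_v(x)\|>2/9$. Since $2\theta_v(T)=0$, inequality~\eqref{eq:phase} shows that $2\sigma_v(y)$ is within $2/100$ of $2\tau_v(x)$. Therefore
\[
\|2\sigma_v(y)-2\sigma_v(x)\|>\frac29-\frac2{100}>\frac15.
\]
So $x$ and $y$ record different fifths, a contradiction.

In case (b) the recorded bits agree, that is, $w_v(i,j)=w_v(j,k)$. By~\eqref{eq:bit} we have $v\ne d(T)$, and hence $\theta_v(T)=\theta_{v-1}(T)$. Applying~\eqref{eq:phase} to $v$ and $v-1$, we see that $\sigma_v(y)-\sigma_{v-1}(y)$ is within $2/100$ of $\tau_v(x)-\tau_{v-1}(x)$. The minimality of $v$ gives $\|\Delta_{v-1}(x)\|\le1/9$. Therefore
\begin{align*}
\bigl\|(\sigma_v(y)-\sigma_{v-1}(y))-(\sigma_v(x)-\sigma_{v-1}(x))\bigr\|
&\ge\|\Delta_v(x)-\Delta_{v-1}(x)\|-\frac2{100}\\
&\ge\frac7{18}-\frac19-\frac2{100}>\frac14.
\end{align*}
So $x$ and $y$ record different quarters, again a contradiction.
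\end{proof}

Lemmas~\ref{lem:cover} and~\ref{lem:proper} prove Theorem~\ref{thm:lower}. Taking $m=\lfloor(k-3)/26\rfloor$ gives the lower bound in Corollary~\ref{cor:main}, and Theorem~\ref{thm:upper} gives the upper bound.

\section{Constructions in dimension 4}\label{sec:dim4}

To prove Theorem~\ref{thm:dim4}, we follow~\cite{C+} and make holes in the $2$-dimensional faces of a convex polytope. Instead of the triangles of a cyclic polytope, we use faces with many vertices. This lets us choose at random which triple of vertices surrounds the hole in each face.

Suitable polytopes were constructed by Ziegler~\cite{Z}. A product of $r$ convex $n$-gons has $n^r$ vertices. It has $rn^{r-1}$ \emph{polygon faces}, each being the product of one of the factors with a vertex of every other factor.

\begin{theorem}[{\cite[Theorem 1.1 and Definition 3.1]{Z}}]\label{thm:Z}
For every even $n\ge4$ and every $r\ge2$, there is a polytope $P\subset\R^{2r}$, combinatorially equivalent to a product of $r$ convex $n$-gons, and a projection $\pi$ of $P$ onto a $4$-dimensional polytope $Q$ with the following property. Every vertex, edge and polygon face $G$ of $P$ is mapped bijectively onto a face of $Q$, and $G$ is the full preimage of this face in $P$.
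\end{theorem}

Given $g$, we apply the theorem with $n=2g+2$ and an integer $r\ge2$ satisfying $r>n\binom n3\ln g$. Let $V$ be the set of the $n^r$ vertices of $Q\subset\R^4$, and let $\F$ be the set of images of the polygon faces. Then $\F$ consists of $rn^{r-1}$ faces of $Q$, each an $n$-gon. As in the product, two members of $\F$ are either disjoint or meet in a single vertex.

\begin{lemma}\label{lem:random}
One can choose a point $h_F$ in the relative interior of each $F\in\F$ so that
\begin{enumerate}[{\rm 1)}]
\item no $h_F$ lies on a segment with endpoints in $V$, and
\item every set $Y\subseteq\R^4$ that contains $V$ and none of the points $h_F$ has $\gamma(Y)>g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $F\in\F$, choose a triple $T_F$ of its vertices uniformly and independently at random. In any fixed coloring of $V$ with $g$ colors, every $F$ has a monochromatic triple of vertices, because $n>2g$. The expected number of such colorings in which no $T_F$ is monochromatic is therefore at most
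\[
g^{n^r}\Bigl(1-\tbinom n3^{-1}\Bigr)^{rn^{r-1}}\le\exp\Bigl(n^r\ln g-rn^{r-1}\tbinom n3^{-1}\Bigr)<1.
\]
So we can fix the triples in such a way that every coloring of $V$ with $g$ colors makes one of them monochromatic.

Choose $h_F$ in the relative interior of the triangle $\conv T_F$, avoiding the finitely many segments with endpoints in $V$. If $g$ convex sets cover $V$, then one of them contains some $T_F$, and hence also $h_F$.
\end{proof}

\subsection{Set with chromatic number 2}

Let $X:=Q\setminus\{h_F:F\in\F\}$. By Lemma~\ref{lem:random}, $\gamma(X)>g$. Every interior point of $Q$ sees all of $X$, so $X$ is star-shaped.

Since $F$ is a face of $Q$, a segment with endpoints in $X$ can contain $h_F$ only if both endpoints lie in $F$. Each chord of $F$ through $h_F$ is divided by $h_F$ into two parts, and at most one of the parts contains a vertex. We color one part black and the other white, so that the vertex, if there is one, is black. Distinct faces in $\F$ share only vertices, so these colorings are consistent. All other points of $X$ are colored black. The coloring is proper and $X$ is not convex, so $\chi(X)=2$. This proves part 1 of Theorem~\ref{thm:dim4}.

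\subsection{Closed set with chromatic number at most 4}

As in~\cite{C+}, we enlarge each hole to the intersection of three shallow caps. For $F\in\F$, let $e_F$ be an affine function on $\R^4$ that is zero on $F$ and positive on $Q\setminus F$. Let $u_{F,1}$ and $u_{F,2}$ be affine functions on $\R^4$ whose restrictions to the plane of $F$ are coordinates with origin $h_F$. Put $u_{F,3}:=-u_{F,1}-u_{F,2}$. For $\varepsilon>0$, the three \emph{caps} of $F$ are the sets
\[
D_{F,i}:=\{x\in Q: e_F(x)<\varepsilon(u_{F,i}(x)+\varepsilon)\},\qquad i=1,2,3.
\]
Their intersection $S_F$ is relatively open in $Q$ and contains $h_F$.

On the caps we have $e_F=O(\varepsilon)$, so for small $\varepsilon$ they lie in any prescribed neighborhood of $F$. On $S_F$, all three functions $u_{F,i}$ exceed $-\varepsilon$. Their sum is zero, so their absolute values on $S_F$ are less than $2\varepsilon$. Thus for small $\varepsilon$ the set $S_F$ lies in any prescribed neighborhood of $h_F$.

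Choose $\rho>0$ so that every $h_F$ has distance more than $2\rho$ from every segment with endpoints in $V$. Let $U$ be the set of points of $Q$ at distance less than $\rho$ from $V$. The sets $F\setminus U$, $F\in\F$, are compact and pairwise disjoint. Fix an interior point $o$ of $Q$. For sufficiently small $\varepsilon$, the following conditions hold.
\begin{enumerate}
\item[(C1)] Each $S_F$ lies within distance $\rho$ of $h_F$.
\item[(C2)] No point of $Q\setminus U$ lies in caps of two different faces.
\item[(C3)] The point $o$ lies in no cap.
\end{enumerate}
Let $X_c:=Q\setminus\bigcup_{F\in\F}S_F$. This set is closed.

A segment with endpoints in $U$ has distance more than $\rho$ from every $h_F$. By (C1), the set $U$ is contained in $X_c$ and any two of its points see each other. In particular, $V\subset X_c$, and Lemma~\ref{lem:random} gives $\gamma(X_c)>g$.

For $i=1,2,3$, the set $C_i:=Q\setminus\bigcup_{F\in\F}D_{F,i}$ is the intersection of $Q$ with closed halfspaces, so it is a convex subset of $X_c$. By (C2), a point of $X_c\setminus U$ lies in caps of at most one face. It misses at least one of the three caps of that face, so it belongs to some $C_i$. Hence $U$, $C_1$, $C_2$ and $C_3$ cover $X_c$, and $\chi(X_c)\le4$.

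Finally, let $x\in X_c$ and $F\in\F$. For some $i$, the convex set $Q\setminus D_{F,i}$ contains $x$, and by (C3) it also contains $o$. So $\overline{ox}$ avoids $S_F$. Thus $o$ sees every point of $X_c$. This proves part 2 of Theorem~\ref{thm:dim4}.

\section{Concluding remarks}

Corollary~\ref{cor:main} determines $\log\log f(k)$ up to a constant factor. We have not determined the constant, and we did not try to optimize the number $26$.

\begin{problem}
Does $(\log\log f(k))/k$ converge, and if so, to which number in $[1/26,1]$?
\end{problem}

The coloring in Section~\ref{sec:lower} relies on~\eqref{eq:K}, that is, on the holes being very close to the boundary of $K$. So it does not show that the bound of Lawrence and Morris for complements of finite sets is tight.

\begin{problem}
Are there $n$-point sets $S\subset\R^2$ with $\chi(\R^2\setminus S)=O(\log\log n)$?
\end{problem}

After Theorem~\ref{thm:dim4}, the only dimension in which it is not known whether $\gamma$ is bounded in terms of $\chi$ is $3$. The counting in Lemma~\ref{lem:random} needs many more $2$-dimensional faces than vertices, which Euler's formula rules out for $3$-dimensional polytopes. Cibulka et al.\ suggested approaching dimension $4$ through simplicial polytopes whose triangular faces form hypergraphs of large chromatic number~\cite[Problem 3]{C+}. Our triples $T_F$ do not span faces of $Q$, so the construction does not decide whether such polytopes exist.

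\end{document}
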